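\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\D}{\mathbf{D}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\poly}{\mathrm{poly}}

\title{Finding Bipartite Components in Hypergraphs without Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost bipartite components of a hypergraph can be read off from eigenvectors of a non-linear signless Laplacian. Macgregor and Sun introduced this operator, and used a continuous heat diffusion to find, to accuracy $\epsilon$, an eigen-pair whose eigenvalue is at most the smallest one of the clique reduction. In this work we give a short proof of their main theorem. We replace the diffusion by a discrete descent step, and show that a long step lowers the Rayleigh quotient while a short step ends at an $\epsilon$-approximate eigenvector. The resulting algorithm stops after $O(|E|/\epsilon^2)$ steps and never evaluates the operator.
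\end{abstract}

\section{Introduction}

Spectral methods find structure in a graph by computing an eigenvector and rounding it. For example, the bottom eigenvector of the signless Laplacian can be rounded to two vertex sets that are densely connected to each other and sparsely connected to the rest~\cite{Tre12}. Macgregor and Sun~\cite{MS22} extended this method to a hypergraph $H$ through a non-linear operator $\J_H$. Their main result~\cite[Theorem~4.1]{MS22} has two parts: one can efficiently find an eigen-pair $(\lambda,f)$ of $\J_H$ that is at least as good as the bottom eigen-pair of the clique reduction, and one can round $f$ to sets of bipartiteness ratio at most $\sqrt{2\lambda}$.

Most of their proof concerns the first part. They compute $\J_H f$ by a recursive sequence of linear programs, show that the outcome is independent of tie-breaking, and realise it edge by edge through maximum flows. They then follow the Rayleigh quotient along a continuous diffusion, using the spectrum of a graph that changes with time.

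\subsection{Our contribution}

We prove the same theorem without any of these steps.

Our main idea is a discrete descent step. The quadratic form of $\J_H$ is a weighted sum of the terms $(\max_e f+\min_e f)^2$. After the square is linearised, one of the two extremes in each term is convex in $f$ and the other is concave. We replace the concave extreme by the value at a vertex that currently attains it. Unless the term is negligible, we also require this vertex to keep attaining it. The step is then a convex program. The rules defining $\J_H$ say that ties at the concave extreme are preserved, and so \emph{the residual of the eigenvalue equation is a feasible direction of this program}. First-order optimality in this one direction bounds the residual.

The convergence analysis therefore consists of two calculations, Lemmas~\ref{lem:long} and~\ref{lem:short}. They apply to the discrete algorithm itself, whereas the convergence theorem of~\cite{MS22} concerns continuous time. We also shorten the comparison with the clique reduction, replacing an induction with several cases by one inequality for a star inside each clique.

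As in~\cite{MS22}, the eigen-pair is computed to a prescribed accuracy $\epsilon$. We measure accuracy by the residual, and Remark~\ref{rem:accuracy} derives their notion of accuracy from ours. The bounds on the eigenvalue and on the bipartiteness ratio have no error term.

\subsection{Related work}

The only earlier proof we know of is that of~\cite{MS22}, whose approach is also presented in~\cite[Chapter~7]{Mac22}. From it we keep the starting vector, the source of the strict inequality, and the rounding, which goes back to Trevisan~\cite{Tre12}. The identities in our Lemma~\ref{lem:rules} correspond to~\cite[Lemmas~5.3 and~5.4]{MS22}. All of these are proved below.

Diffusions for the ordinary hypergraph Laplacian are studied in~\cite{CLTZ18,IMTY18}, and a discrete-time version is analysed in~\cite{ACD23}. The minimum-norm description of the rate of change, which we borrow in Lemma~\ref{lem:rules}, comes from this line of work. Power methods for non-linear eigenproblems appear in~\cite{HB10,LFT26}. These works treat convex energies, while the energy of $\J_H$ is not convex.

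Our step uses two standard devices of optimisation. Bounding a concave term by a linear one is the basis of difference-of-convex programming~\cite{PL97}. Adding a quadratic penalty and stopping at the first short step is the usual scheme of proximal methods~\cite{LW16,DP19}. Since $\J_H$ is discontinuous, being close to an almost stationary point would not suffice here. The constraints that we add give a guarantee at the output vector itself.

\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} defines the operator and states the algorithm and the theorem, which is proved in Section~\ref{sec:analysis}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Hypergraphs.}
Let $H=(V,E,w)$ have $n$ vertices, $m\ge1$ edges and positive weights. Every edge $e$ has rank $|e|\ge2$, and isolated vertices are discarded. We write $d(v)\triangleq\sum_{e\ni v}w(e)$, $\vol(S)\triangleq\sum_{v\in S}d(v)$, and $\D$ for the diagonal matrix of degrees. Inner products, and the corresponding norms, are always weighted:
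\[
\inner{f}{g}\triangleq\sum_{v\in V}d(v)f(v)g(v)\quad\text{on }\R^V,
\qquad
\inner{x}{y}\triangleq\sum_{e\in E}w(e)x(e)y(e)\quad\text{on }\R^E.
\]
For $f\in\R^V$, let $S_f(e)$ and $I_f(e)$ be the sets of vertices of $e$ at which $f$ is largest and smallest respectively. The \emph{discrepancy} $\Delta_f\in\R^E$ and, for $f\neq0$, the \emph{Rayleigh quotient} are
\[
\Delta_f(e)\triangleq\max_e f+\min_e f,
\qquad
\rho(f)\triangleq\norm{\Delta_f}^2/\norm{f}^2 .
\]
Since $\sum_e w(e)\max_e h^2\le\norm{h}^2$, it holds for all $x\in\R^E$ and $h\in\R^V$ that
\begin{equation}\label{eq:lip}
|x(e)|\le2\max_e|h|\ \text{ for all } e
\quad\Longrightarrow\quad
\norm{x}\le2\norm{h}.
\end{equation}
In particular, $\norm{\Delta_g-\Delta_f}\le2\norm{g-f}$.

For disjoint $L,R\subseteq V$, not both empty, let $\chi=\mathbf 1_R-\mathbf 1_L$. Their \emph{bipartiteness ratio} is
\[
\beta_H(L,R)\triangleq\frac{\sum_e w(e)\,|\Delta_\chi(e)|}{\vol(L\cup R)}.
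\]
This is the definition of~\cite{MS22}: an edge inside $L$ or inside $R$ counts twice, any other edge meeting exactly one of the two sets counts once, and the remaining edges do not count. The \emph{two-sided sweep sets} of $f$ are $L_t\triangleq\{v:f(v)\le-\sqrt t\}$ and $R_t\triangleq\{v:f(v)\ge\sqrt t\}$, for $0<t\le\max_V f^2$. There are at most $n$ distinct such pairs.

\paragraph{Graphs.}
The \emph{clique reduction} $G$ replaces every $e\in E$ by a clique with edge weights $w(e)/(|e|-1)$, so its degree matrix is also $\D$. With $\A_G$ its adjacency matrix, its signless Laplacian $\J_G\triangleq\D+\A_G$ satisfies
\begin{equation}\label{eq:clique}
f^\intercal\J_Gf=\sum_{e\in E}\frac{w(e)}{|e|-1}\sum_{\{u,v\}\subseteq e}(f(u)+f(v))^2 .
\end{equation}
As in the analysis of~\cite{MS22}, all eigenvalues are normalised by the degrees. We write $\lambda_1(\J_G)\triangleq\min_{f\ne0}f^\intercal\J_Gf/\norm f^2$ for the smallest eigenvalue of $\D^{-1}\J_G$.

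\paragraph{Computation.}
We count arithmetic operations on real numbers, including square roots. Like~\cite{MS22}, we take the computation of a bottom eigenvector of $\D^{-1}\J_G$ as a polynomial-time primitive. Our only other subroutine is a special case of convex quadratic programming: a sum of univariate convex polynomials of degree at most two can be minimised exactly, subject to constraints of the form $x_i\le x_j$, in time polynomial in the numbers of variables and constraints~\cite{HQ03}.

\section{The operator and the algorithm}\label{sec:alg}

\subsection{The hypergraph operator}

The operator $\J_H$ is specified in~\cite[Section~4.3]{MS22} by two rules for the vector $r=-\D^{-1}\J_Hf$. Every edge $e$ has vectors $a_e,b_e\in\R^V$, supported on $S_f(e)$ and $I_f(e)$ respectively and each with entries summing to $1$, such that the following hold.
\begin{itemize}
\item Rule (1): $\D r=-\sum_e w(e)\Delta_f(e)\,(a_e+b_e)$.
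\item Rule (2): If $\Delta_f(e)>0$, then $r$ is constant on $I_f(e)$, and equals $\max_{S_f(e)}r$ on the support of $a_e$. If $\Delta_f(e)<0$, then $r$ is constant on $S_f(e)$, and equals $\min_{I_f(e)}r$ on the support of $b_e$.
\end{itemize}
In the notation of~\cite{MS22}, $d(v)r_e(v)=-w(e)\Delta_f(e)(a_e(v)+b_e(v))$. As in their Algorithm~2, an edge of zero discrepancy contributes nothing, and an edge on which $f$ is constant contributes at both extremes.

We do not need the rules to determine $r$ uniquely, because our proof applies to every operator $\J_H$ that obeys them. The existence claim in the next lemma is included only to show that there is such an operator.

\begin{lemma}\label{lem:rules}
For every $f\in\R^V$, some $r$ satisfies Rules~(1) and~(2). For any such $r$, and any $s=r+cf$ with $c\in\R$, it holds that
\[
\inner{-r}{f}=\norm{\Delta_f}^2
\qquad\text{and}\qquad
\inner{-r}{s}=\inner{\Delta_f}{\Delta'},
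\]
where $\Delta'(e)\triangleq\max_{S_f(e)}s+\min_{I_f(e)}s$ is the right derivative of $\Delta_{f+ts}(e)$ at $t=0$.
\end{lemma}

\begin{proof}
Require $a_e\ge0$ when $\Delta_f(e)>0$, and $b_e\ge0$ when $\Delta_f(e)<0$. The vectors given by Rule~(1) then form a non-empty polyhedron; let $r$ be its point of least norm. Moving an amount $t>0$ of $a_e$ or $b_e$ from $u$ to $v$ changes $\norm r^2$ by $2t\,w(e)\Delta_f(e)(r(u)-r(v))+O(t^2)$. Hence $\Delta_f(e)(r(u)-r(v))\ge0$ for every permitted move, which is Rule~(2).

For the identities, Rule~(1) gives $\inner{-r}{x}=\sum_ew(e)\Delta_f(e)(a_e+b_e)^\intercal x$ for all $x\in\R^V$. Taking $x=f$ gives the first. Since $f$ is constant on $S_f(e)$ and on $I_f(e)$, Rule~(2) gives $(a_e+b_e)^\intercal s=\Delta'(e)$ whenever $\Delta_f(e)\ne0$. Taking $x=s$ therefore gives the second.
\end{proof}

We call $(\lambda,f)$ an \emph{eigen-pair of $\J_H$ to accuracy $\epsilon$} if
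\[
f\neq0,\qquad\lambda=\rho(f),\qquad\norm{\D^{-1}\J_Hf-\lambda f}\le\epsilon\norm f .
\]
By the first identity of Lemma~\ref{lem:rules}, the condition $\lambda=\rho(f)$ is automatic for an exact eigen-pair.

\subsection{The descent step and our algorithm}

Fix a unit vector $f$ and let $\lambda=\rho(f)$. For intuition, suppose first that $H$ is a graph. Then $\Delta_g$ is linear in $g$, and
\[
\inner{\Delta_f}{\Delta_g}-\lambda\inner fg+3\norm{g-f}^2
\]
is minimised at $g=f-\frac16(\D^{-1}\J_Hf-\lambda f)$. So the step from $f$ to $g$ is short exactly when $f$ is almost an eigenvector. In a hypergraph this function need not be convex, and we modify it as follows.

For every edge $e$ choose an \emph{anchor} $p_e$, with $p_e\in I_f(e)$ if $\Delta_f(e)\ge0$ and $p_e\in S_f(e)$ otherwise. For $g\in\R^V$ define
\[
\hD_g(e)\triangleq
\begin{cases}
g(p_e)+\max_eg&\text{if }\Delta_f(e)\ge0,\\
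g(p_e)+\min_eg&\text{otherwise.}
\end{cases}
\]
In both cases $\Delta_f(e)\hD_g(e)$ is convex in $g$, and
\begin{equation}\label{eq:major}
\Delta_f(e)\Delta_g(e)\le\Delta_f(e)\hD_g(e).
\end{equation}
We say that $g$ \emph{respects} $e$ if $\hD_g(e)=\Delta_g(e)$. This means that $p_e\in I_g(e)$ in the first case, and that $p_e\in S_g(e)$ in the second. Given $\delta>0$, we call $e$ \emph{heavy} if $w(e)\Delta_f(e)^2>4\delta^2$. Our step is to
\begin{equation}\label{eq:step}
\begin{aligned}
&\text{minimise}&&\Phi(g)\triangleq\inner{\Delta_f}{\hD_g}-\lambda\inner fg+3\norm{g-f}^2\\
&\text{subject to}&&g\text{ respects every heavy edge.}
\end{aligned}
\end{equation}
The function $\Phi$ is strongly convex, and the feasible set is a polyhedron containing $f$. Hence there is a unique minimiser $g$, and $\Phi(g)\le\Phi(f)=0$.

To compute $g$, replace the maximum (resp.\ minimum) in $\hD_g(e)$ by a new variable $y_e$, with $y_e\ge g(v)$ (resp.\ $y_e\le g(v)$) for all $v\in e$. The objective becomes a sum of univariate convex polynomials of degree at most two in $n+m$ variables, and each of the $O(nm)$ constraints compares two variables. So~\eqref{eq:step} can be solved in $\poly(n,m)$ time.

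Algorithm~\ref{alg:main} repeats this step until it is short. We assume without loss of generality that $\epsilon\le1$.

\begin{theorem}[Main Result; {\cite[Theorem~4.1]{MS22}}]\label{thm:main}
Let $H=(V,E,w)$ be a hypergraph with clique reduction $G$, and let $\epsilon>0$.
\begin{enumerate}
\item In $\poly(n,m,1/\epsilon)$ time one can find an eigen-pair $(\lambda,f)$ of $\J_H$ to accuracy $\epsilon$ with $\lambda\le\lambda_1(\J_G)$. If every edge has rank greater than $2$, then $\lambda<\lambda_1(\J_G)$.
\item From any eigen-pair $(\lambda,f)$ of $\J_H$, exact or to any accuracy, one can find in $\poly(n,m)$ time two-sided sweep sets $L,R$ of $f$ with $\beta_H(L,R)\le\sqrt{2\lambda}$.
\end{enumerate}
\end{theorem}

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{Hypergraph $H$, accuracy $\epsilon\in(0,1]$}
\Output{An eigen-pair of $\J_H$ to accuracy $\epsilon$, and sets $L,R$}
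$\delta:=\epsilon/(16\sqrt m)$\;
$g:=$ an eigenvector of $\D^{-1}\J_G$ with eigenvalue $\lambda_1(\J_G)$\;
\Repeat{$\norm{g-f}\le\delta$}{
$f:=g/\norm g$\;
$g:=$ the minimiser of~\eqref{eq:step} for $f$\;
}
\Return{$(\rho(g),g)$ and the sweep sets $(L,R)$ of $g$ with the smallest $\beta_H(L,R)$}
\caption{\textsc{AnchoredDescent}}\label{alg:main}
\end{algorithm}

\begin{remark}\label{rem:accuracy}
In~\cite{MS22}, the meaning of finding an eigen-pair is given by their Theorem~5.1. It says that all but an $\epsilon$ fraction of $f$ lies on eigenvectors, of the graph representing $\J_H$ at $f$, whose eigenvalues belong to an interval of length $2\epsilon$. This follows from Theorem~\ref{thm:main} with accuracy $\epsilon^{3/2}$. Indeed, let $\mathbf M$ be any symmetric matrix with $\mathbf Mf=\J_Hf$, such as the signless Laplacian of that graph. Write $f/\norm f=\sum_i\alpha_iu_i$ with $\alpha_i\ge0$, where the $u_i$ are orthonormal eigenvectors of $\D^{-1}\mathbf M$ with eigenvalues $\mu_i$. Then $\sum_i\alpha_i^2(\mu_i-\lambda)^2\le\epsilon^3$, and so
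\[
\sum_{i:\,|\mu_i-\lambda|\le\epsilon}\alpha_i\ \ge\sum_{i:\,|\mu_i-\lambda|\le\epsilon}\alpha_i^2\ \ge\ 1-\epsilon .
\]
\end{remark}

\section{Analysis of Algorithm~\ref{alg:main}}\label{sec:analysis}

The two subsections below deal with the two statements of Theorem~\ref{thm:main} in turn.

\subsection{Convergence of the descent}

In the next two lemmas, $f$ is a unit vector, $\lambda=\rho(f)$, $g$ is the minimiser of~\eqref{eq:step}, and $h=g-f$. Recall that $\delta=\epsilon/(16\sqrt m)\le1/16$. We first show that a long step makes progress.

\begin{lemma}\label{lem:long}
It holds that $g\ne0$ and $\rho(g)\le\lambda$. If $\norm h>\delta$, then $\rho(g)\le\lambda-\delta^2$.
\end{lemma}

\begin{proof}
We expand the squares using $\norm{\Delta_f}^2=\lambda\norm f^2$, and then apply~\eqref{eq:major}, \eqref{eq:lip} and $\Phi(g)\le0$:
\begin{align*}
\norm{\Delta_g}^2-\lambda\norm g^2
&=2\inner{\Delta_f}{\Delta_g}-2\lambda\inner fg+\norm{\Delta_g-\Delta_f}^2-\lambda\norm h^2\\
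&\le2\Phi(g)-6\norm h^2+4\norm h^2\\
&\le-2\norm h^2.
\end{align*}
For $g=0$ this would read $0\le-2$, so $g\neq0$. Dividing by $\norm g^2\le(1+\norm h)^2$ gives
\[
\lambda-\rho(g)\ge2\left(\frac{\norm h}{1+\norm h}\right)^2 .
\]
If $\norm h>\delta$, the right-hand side is at least $2\delta^2/(1+\delta)^2\ge\delta^2$.
\end{proof}

Next we show that a short step ends at an approximate eigenvector.

\begin{lemma}\label{lem:short}
If $\lambda\le1$ and $\norm h\le\delta$, then $(\rho(g),g)$ is an eigen-pair of $\J_H$ to accuracy $\epsilon$.
\end{lemma}

\begin{proof}
Let $r=-\D^{-1}\J_Hg$ and $s=r+\lambda g$. We claim that $g+ts$ is feasible for~\eqref{eq:step} for all small $t\ge0$. Let $e$ be a heavy edge. Since
\[
w(e)(\Delta_g(e)-\Delta_f(e))^2\le\norm{\Delta_g-\Delta_f}^2\le4\delta^2<w(e)\Delta_f(e)^2,
\]
the discrepancy $\Delta_g(e)$ is non-zero and has the sign of $\Delta_f(e)$. Suppose that both are positive. Then $p_e\in I_g(e)$, because $g$ respects $e$. By Rule~(2) at $g$, the vector $r$ is constant on $I_g(e)$, and hence so is $s$. Therefore $I_{g+ts}(e)=I_g(e)$ for small $t$, and $g+ts$ respects $e$. If both are negative, the same argument applies to $S_g(e)$. This proves the claim.

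Let $\Delta'$ and $\hD'$ be the right derivatives of $\Delta_{g+ts}$ and $\hD_{g+ts}$ at $t=0$. The optimality of $g$ in the direction $s$, and Lemma~\ref{lem:rules} applied at $g$, give respectively
\begin{align*}
0&\le\inner{\Delta_f}{\hD'}-\lambda\inner fs+6\inner hs,\\
\norm s^2&=-\inner{\Delta_g}{\Delta'}+\lambda\inner gs .
\end{align*}
Adding these, we obtain
\begin{equation}\label{eq:residual}
\norm s^2\le\inner{\Delta_f}{\hD'-\Delta'}+\inner{\Delta_f-\Delta_g}{\Delta'}+(\lambda+6)\inner hs .
\end{equation}
For every edge $e$, the number $\Delta'(e)$ is a sum of two values of $s$ on $e$, and $\hD'(e)-\Delta'(e)$ is a difference of two such values. By~\eqref{eq:lip}, both $\Delta'$ and $\hD'-\Delta'$ have norm at most $2\norm s$. Moreover, $\hD'-\Delta'$ vanishes on the heavy edges by the claim, and the restriction of $\Delta_f$ to the other edges has norm at most $2\delta\sqrt m$. Applying the Cauchy--Schwarz inequality to each term of~\eqref{eq:residual} gives $\norm s^2\le(4\sqrt m+4+7)\,\delta\norm s$. Since $\norm g\ge1-\delta\ge15/16$, it follows that
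\[
\norm{r+\lambda g}=\norm s\le15\sqrt m\,\delta=\tfrac{15}{16}\,\epsilon\le\epsilon\norm g .
\]
Finally, by the first identity of Lemma~\ref{lem:rules}, $\rho(g)g$ is the orthogonal projection of $-r$ onto the span of $g$. Hence $\norm{r+\rho(g)g}\le\norm{r+\lambda g}\le\epsilon\norm g$.
\end{proof}

\paragraph{Comparison with the clique reduction.}
It remains to bound the Rayleigh quotient of the starting vector.

\begin{lemma}\label{lem:clique}
Let $f$ be an eigenvector of $\D^{-1}\J_G$ with eigenvalue $\lambda_1(\J_G)$. Then $\rho(f)\le\lambda_1(\J_G)<1$, and the first inequality is strict if every edge has rank greater than $2$.
\end{lemma}

\begin{proof}
If $u,v$ are adjacent in $G$, then $x=\mathbf 1_u-\mathbf 1_v$ has $x^\intercal\A_Gx<0$. Hence $\lambda_1(\J_G)<1$.

Fix an edge $e$. Negating $f$ if necessary, assume that $\Delta_f(e)\ge0$, and pick $u\in S_f(e)$. For each of the $|e|-1$ other vertices $v\in e$, we have
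\[
f(u)+f(v)\ge\Delta_f(e)\ge0 .
\]
So the pairs containing $u$ already contribute at least $w(e)\Delta_f(e)^2$ to the term of $e$ in~\eqref{eq:clique}. Summing over $e$ gives $\norm{\Delta_f}^2\le f^\intercal\J_Gf$, that is, $\rho(f)\le\lambda_1(\J_G)$.

Suppose that equality holds and that every rank is greater than $2$. Then, in each edge $e$, all vertices other than $u$ have the value $\min_ef$, and any two of these values sum to zero. So $f$ is non-zero on at most one vertex of each edge. This gives $f^\intercal\A_Gf=0$ and $\lambda_1(\J_G)=1$, a contradiction.
\end{proof}

\subsection{Cheeger-type inequality for the sweep sets}

The following is Trevisan's rounding argument~\cite{Tre12}, as adapted to hypergraphs in~\cite{MS22}.

\begin{lemma}\label{lem:sweep}
Every $f\ne0$ has sweep sets with $\beta_H(L_t,R_t)\le\sqrt{2\rho(f)}$.
\end{lemma}

\begin{proof}
For $t>0$, let $\psi_t(z)$ be the sign of $z$ if $z^2\ge t$, and $0$ otherwise. Then $\chi_t\triangleq\psi_t\circ f$ equals $\mathbf 1_{R_t}-\mathbf 1_{L_t}$. With all integrals taken over $0<t\le\max_Vf^2$, we have $\int\vol(L_t\cup R_t)\,\mathrm dt=\norm f^2$.

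Fix an edge $e$, and let $a=\max_ef$ and $b=\min_ef$. Since $\psi_t$ is non-decreasing and odd, $\Delta_{\chi_t}(e)=\psi_t(a)+\psi_t(b)$, and this is zero or has the sign of $a+b$. Therefore
\[
\int|\Delta_{\chi_t}(e)|\,\mathrm dt
=\bigl|\,a|a|+b|b|\,\bigr|
\le|a+b|\,(|a|+|b|)
\le|\Delta_f(e)|\Bigl(2\sum_{v\in e}f(v)^2\Bigr)^{1/2}.
\]
The first inequality is an equality if $ab\le0$, and reads $a^2+b^2\le(a+b)^2$ otherwise. The second holds because $a$ and $b$ are values of $f$ at two distinct vertices of $e$. Summing over the edges, the Cauchy--Schwarz inequality gives
\[
\int\sum_ew(e)|\Delta_{\chi_t}(e)|\,\mathrm dt
\le\sqrt2\,\norm{\Delta_f}\,\norm f
=\sqrt{2\rho(f)}\int\vol(L_t\cup R_t)\,\mathrm dt .
\]
So for some $t$ the ratio of the two integrands, which is $\beta_H(L_t,R_t)$, is at most $\sqrt{2\rho(f)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:clique}, the starting vector of Algorithm~\ref{alg:main} has Rayleigh quotient at most $\lambda_1(\J_G)<1$, and strictly less than $\lambda_1(\J_G)$ if every rank is greater than $2$. By Lemma~\ref{lem:long}, the quotient never increases, so these bounds hold for every iterate. The same lemma shows that every iteration except the last lowers the quotient by at least $\delta^2$. As $\rho\ge0$, there are at most $1+\delta^{-2}=1+256m/\epsilon^2$ iterations, and each takes $\poly(n,m)$ time. By Lemma~\ref{lem:short}, the last one yields an eigen-pair to accuracy $\epsilon$. This proves the first statement.

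For the second statement, we have $\lambda=\rho(f)$. We evaluate $\beta_H$ on the at most $n$ pairs of sweep sets, and by Lemma~\ref{lem:sweep} the best pair has ratio at most $\sqrt{2\lambda}$.
\end{proof}

\section{Concluding remarks}

The proof uses only two properties of $\J_H$: the identities of Lemma~\ref{lem:rules}, and the ties preserved by Rule~(2). The tie-preserving clauses were introduced in~\cite{MS22} to make the diffusion unique, and here they make the residual a feasible direction. Our argument makes no claim about the diffusion itself. We do not know whether the dependence of the running time on $1/\epsilon$ can be made polylogarithmic.

\end{document}
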